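\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}

\newcommand{\Harm}{\mathcal{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}

\title{Virtual Betti numbers, one harmonic form at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short direct proof of the theorem of Agol and Venkataramana on unbounded Betti numbers in finite covers of compact arithmetic locally symmetric spaces. Given any finite cover, a single translate of one fixed harmonic form supplies a new class in a further cover.
\end{abstract}

\maketitle

Let $S$ be a symmetric space such that the identity component $G$ of its isometry group is a simple Lie group, and let $\Lambda<G$ be a torsion-free uniform arithmetic lattice. Write $\Harm$ for the space of harmonic $k$-forms on $S$, with $G$ acting by $g\alpha=(g^{-1})^*\alpha$. Let $\Harm^\Gamma$ be the subspace fixed by a subgroup $\Gamma$, and put $\beta^k_G(S)=\dim\Harm^G$.

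We take $S$ to be noncompact, so that $\Lambda$ is infinite. This loses nothing: for compact $S$ the connected group $G$ fixes every harmonic form, and the hypothesis of Theorem~\ref{main} never holds. We use three standard facts.

\begin{enumerate}
\item[(a)] If $\Gamma$ has finite index in $\Lambda$, the Betti number $\beta^k(S/\Gamma)$ equals $\dim\Harm^\Gamma$. This is Hodge's theorem for the closed manifold $S/\Gamma$.
\item[(b)] The only closed normal subgroups of $G$ are $1$ and $G$. This is simplicity, the centre of $G$ being trivial \cite[Ch.~VI, Theorem~1.1]{Helgason}.
\item[(c)] The commensurator $\Comm(\Lambda)$ is dense in $G$ \cite[\S6.2]{Zimmer}. It consists of the $g\in G$ for which $\Lambda\cap g\Lambda g^{-1}$ has finite index in both $\Lambda$ and $g\Lambda g^{-1}$.
\end{enumerate}

\begin{theorem}[Agol \cite{Agol06}, Venkataramana \cite{Venky}]\label{main}
Assume that $\beta^k(S/\Lambda)>\beta^k_G(S)$. Then every finite-index subgroup $\Gamma$ of $\Lambda$ has a finite-index subgroup $\Gamma'$ with
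\[
\beta^k(S/\Gamma')>\beta^k(S/\Gamma).
\]
In particular, for each $i$ some uniform lattice $\Lambda_i<\Lambda$ has $\beta^k(S/\Lambda_i)\ge i$.
\end{theorem}

\begin{proof}
By (a), some $\omega\in\Harm$ is fixed by $\Lambda$ but not by $G$. Its stabilizer $G_\omega$ is closed, since the value of $g^*\omega$ on any given tangent vectors is continuous in $g$. Pick $\gamma\neq1$ in $\Gamma$. By (b), the proper closed subgroup $G_\omega$ cannot contain all conjugates of $\gamma$, so the open set
\[
U=\{g\in G: g^{-1}\gamma g\notin G_\omega\}
\]
is nonempty. By (c), it contains some $g\in\Comm(\Lambda)$.

The harmonic form $g\omega$ is moved by $\gamma$, but it is fixed by $\Gamma'=\Gamma\cap g\Lambda g^{-1}$, which has finite index in $\Gamma$. Hence $\Harm^\Gamma\subsetneq\Harm^{\Gamma'}$, and (a) gives the inequality. To obtain $\Lambda_i$, apply this $i$ times, starting from $\Lambda$.
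\end{proof}

\begin{theorem}[Cooper--Long--Reid \cite{CLR}]\label{three}
A closed arithmetic hyperbolic $3$-manifold $M$ with $\beta^1(M)>0$ has finite covers of arbitrarily large first Betti number.
\end{theorem}

\begin{proof}
Passing to a finite cover does not lower $\beta^1$, so we may assume that $M$ is orientable. Then $M=\HH^3/\Lambda$ with $\Lambda$ in the simple group $G=\PSL(2,\CC)$. A point stabilizer $\SO(3)$ fixes no nonzero covector, so $\beta^1_G(\HH^3)=0$ and Theorem~\ref{main} applies.
\end{proof}

\medskip
\noindent{\bf Remark:}
Borel \cite{Borel} proved Theorem~\ref{main} for congruence lattices. Cooper, Long and Reid removed the congruence condition for hyperbolic $3$-manifolds, and Agol and Venkataramana then removed it in general. Theorem~\ref{three} is now known without arithmeticity, by much deeper methods \cite{Agol13}.

The two general proofs each construct a representation of the commensurator, or of a dense subgroup of it, and rule out its being finite dimensional. Agol takes the span of all commensurator translates of $\omega$. He puts an inner product on $\Harm$ by integrating over a ball, which is definite by unique continuation. He then shows that a finite-dimensional span would be closed, hence a representation of $G$, and finally a trivial one. Venkataramana's argument is the closest to ours. He takes the direct limit of the cohomology of all finite covers, describes it by the Matsushima--Kuga formula, and lets the rational points of $G$ act on it. If the limit is finite dimensional, a finite-index subgroup of $\Lambda$ acts trivially, and so does its normal closure, which is dense in $G$.

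Facts (a)--(c) underlie both of those proofs. The saving here comes from applying (b) and (c) directly to the stabilizer of one form. No span or direct limit is formed, no topology on $\Harm$ is needed, and there is no finite-dimensional case to exclude. The proof also exhibits the new class, namely $[g\omega]$, and the cover that carries it.

The same lines give three further statements. First, $\gamma$ was arbitrary. Take $\Gamma=\Lambda$, and let $\Delta<\Gamma'$ be normal and of finite index in $\Lambda$. The deck transformation $\gamma$ of $S/\Delta$ moves the harmonic form $g\omega$, and therefore its class. So, under the hypothesis of Theorem~\ref{main}, every nontrivial element of $\Lambda$ acts nontrivially on the $k$th real cohomology of some finite regular cover.

Second, harmonicity enters only through (a). Let $W$ be any $G$-invariant vector space of continuous sections of a $G$-equivariant vector bundle on $S$, with $W^\Lambda\ne W^G$. The proof gives $W^\Gamma\subsetneq W^{\Gamma'}$. This includes the variant for invariant elliptic operators noted in \cite{Agol06}.

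Third, as anticipated in \cite{Agol06}, Theorem~\ref{main} holds for every symmetric space $S$ of noncompact type. Now $G$ is a product of noncompact simple groups with trivial centre, and (a) and (c) remain true. Let $N$ be the smallest closed normal subgroup of $G$ containing $\Gamma$. It is a product of some of the simple factors, and $G/N$ is compact because $G/\Gamma$ is. Hence $N=G$. So some $\gamma\in\Gamma$ has a conjugate outside $G_\omega$, and the proof goes through with this $\gamma$.

\medskip
\noindent{\bf Acknowledgements:}
Translating a harmonic form by the dense commensurator, and using that a lattice normally generates $G$, are ideas taken from \cite{Agol06} and \cite{Venky}. They have their origin in \cite{Borel}. The contribution of this note is the shorter way of combining them.

\end{document}
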